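\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{eg}[theorem]{\sc Example}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DE}{\mathbb{D}_E}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oe}{\mathcal{O}^{\exp}}
\newcommand{\Le}{L^2_{\exp}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\db}{\bar\partial}
\newcommand{\jz}{\langle z\rangle}

\title{Flabbiness of Laplace hyperfunctions and an edge of the wedge theorem along closed cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

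\begin{document}
\maketitle

\begin{abstract}
For the sheaf of holomorphic functions of exponential type on the radial compactification of $\CC^n$, we prove that the cohomology of every open subset vanishes in degrees $\ge n$, and that the closure of a closed cone is purely $n$-codimensional exactly when the cone is so for ordinary holomorphic functions. It follows that the sheaf of Laplace hyperfunctions is flabby in every dimension.
\end{abstract}

\section{Introduction}

Laplace hyperfunctions in one variable go back to H.~Komatsu (\cite{Ko}), who used them to justify the operational calculus. N.~Honda and K.~Umeta localized this notion by means of the sheaf $\Oe$ of holomorphic functions of exponential type on the radial compactification $\DE$ of $E=\CC^n$. In \cite{HU1} they proved that higher cohomology of $\Oe$ vanishes on pseudo-convex open subsets which are regular at infinity, and on all open subsets when $n=1$. In \cite{HU2} they proved that $\overline{\RR^n}\times\CC^m$ and $\partial\RR^n\times\CC^m$ are purely $n$-codimensional relative to $\Oe$ (Theorems 3.12 and 3.15 there), and that the resulting sheaf of Laplace hyperfunctions is soft. The theory was developed further in \cite{KU} and \cite{HU3}. Sato's hyperfunctions form a flabby sheaf, and so do the Fourier hyperfunctions of T.~Kawai (\cite{Ka}, see also Y.~Saburi \cite{Sa}). To our knowledge, flabbiness has not been established for Laplace hyperfunctions in several variables.

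\medskip

This paper extends the edge of the wedge theorem of \cite{HU2} both above and below the degree $n$. Above it, we prove a Malgrange type theorem (Theorem \ref{malgrange}):
\[
\HH^k(\Omega\times V,\,\Oe)=0\qquad(k\ge n)
\]
for \emph{every} open subset $\Omega\subset\DE$ and every Stein open subset $V\subset\CC^m$. No condition at infinity is required, and the range of $k$ is optimal. Below it, we show that if the local cohomology of $\OO$ along an \emph{arbitrary} closed cone vanishes in degrees $<q$ on a ray, then so does that of $\Oe$ at the end point of the ray (Theorem \ref{transfer}).

Consequently the closure of a closed cone in $E$ is purely $n$-codimensional relative to $\Oe$ if and only if the cone is so relative to $\OO$. In that case every closed subset of the closure is purely $n$-codimensional, globally and with holomorphic parameters, and the $n$-th local cohomology sheaf is flabby (Theorem \ref{main}, Corollary \ref{iff}). For the cone $\RR^n$, this contains both theorems of \cite{HU2} and gives flabbiness of the sheaf of Laplace hyperfunctions.

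\medskip

As explained in \cite{HU2}, the topology of the spaces of sections of $\Oe$ is an obstacle to Kawai's duality method. For hyperfunctions with values in spaces of a similar kind, flabbiness can actually fail (\cite{DL}). We do not topologize these spaces. For the Malgrange type theorem we follow the approach to the classical result \cite{Ma} through subharmonic exhaustion functions (\cite{GW}, \cite{De}). The new point is an exhaustion which remains locally bounded at infinity. Parameters are handled by a linear solution operator, whose construction from a family of weights is borrowed from the splitting theory of the $\db$-complex (\cite{La}). For the edge of the wedge theorem we cut a cone into dyadic shells and rescale them, so that the growth condition becomes a condition on sequences in a fixed Fr\'echet complex. The lifting of such sequences is an elementary variant of the splitting theorem of D.~Vogt and M.~J.~Wagner (\cite{VW}).

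\medskip

Section 2 fixes the notation, constructs the weights and proves the Malgrange type theorem. Section 3 treats sequences of coboundaries and then derives the edge of the wedge theorems, including one of Kashiwara type for convex cones. Section 4 combines the two results to obtain pure codimensionality and flabbiness.

\section{A vanishing theorem on an arbitrary open subset}

\subsection{A Dolbeault resolution of the sheaf $\Oe$}

Let $E=\CC^n$ $(n\ge1)$ and $\jz=(1+|z|^2)^{1/2}$. The radial compactification $\DE=E\sqcup S^{2n-1}\infty$ carries the topology for which $z\mapsto z/\jz$ extends to a homeomorphism onto the closed unit ball. For $T=\CC^m$ $(m\ge0)$, put
\[
X=E_z\times T_t,\qquad \hat X=\DE\times T,\qquad X_\infty=\hat X\setminus X,\qquad d=n+m.
\]

\begin{definition}
Let $\Omega\subset\hat X$ be open. A holomorphic function $f$ on $\Omega\cap X$ belongs to $\Oe(\Omega)$ if, for each compact $K\subset\Omega$, there is $H>0$ such that $fe^{-H|z|}$ is bounded on $K\cap X$. A measurable function $f$ on $\Omega\cap X$ belongs to $\Le(\Omega)$ if, for each such $K$, there is $H>0$ such that $|f|^2e^{-H|z|}$ is integrable on $K\cap X$. We write $\mathcal L^k$ for the sheaf of $(0,k)$-forms $f$ such that $f$ and $\db f$ have coefficients in $\Le$.
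\end{definition}

Throughout this section $V$ is a Stein open subset of a further parameter space $\CC^l_s$ $(l\ge0)$. The same symbols denote the corresponding sheaves on $\hat X\times V$, and $\pi_V:\hat X\times V\to\hat X$ is the projection. Integrals are always taken over the finite part of a set.

We use H\"ormander's theorem (\cite{Ho}, Theorem 4.4.2): if $\varphi$ is plurisubharmonic on a pseudo-convex open subset $D\subset\CC^r_w$ and $f$ is a $\db$-closed $(0,k)$-form, $k\ge1$, for which the right hand side below is finite, then $\db g=f$ has a solution with
\begin{equation}\label{hor}
\int_D|g|^2e^{-\varphi}(1+|w|^2)^{-2}\le\int_D|f|^2e^{-\varphi}.
\end{equation}
The solution of minimal norm depends linearly on $f$.

\begin{lemma}\label{weight}
Let $\Omega\subset\hat X$ be open and $f\in\Le(\Omega\times V)$. There are a continuous function $a\ge1$ on $\Omega$ and a continuous plurisubharmonic function $\psi\ge0$ on $V$ such that $|f|^2\exp(-ae^{\psi}\jz)$ is integrable.
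\end{lemma}
\begin{proof}
Take compact exhaustions $\{K_i\}$ of $\Omega$ and $\{V_i\}$ of $V$ with $K_0=V_0=\emptyset$. By dominated convergence there are $H_i\ge1$ with $\int_{K_i\times V_i}|f|^2e^{-H_i\jz}\le2^{-i}$. Choose $a$ and $\psi$ so that, for all $i\ge1$, we have $a\ge H_i$ outside $K_{i-1}$ and $e^\psi\ge H_i$ outside $V_{i-1}$. For $\psi$ one can take a convex increasing function of a plurisubharmonic exhaustion. Then $ae^\psi\ge H_i$ outside $K_{i-1}\times V_{i-1}$, and the claim follows.
\end{proof}

The next lemma is essentially contained in \cite{HU1}.

\begin{lemma}\label{dolb}
The complex $(\mathcal L^\bullet,\db)$ is a fine resolution of $\Oe$. For $k\ge1$, we have $R^k\pi_{V*}\Oe=0$ and $\HH^k(\hat X\times V,\Oe)=0$.
\end{lemma}
\begin{proof}
The sheaves $\mathcal L^k$ are modules over the smooth functions of $(z/\jz,t,s)$, hence fine. The kernel of $\db$ in $\mathcal L^0$ is $\Oe$ by the mean value inequality.

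Let $U'\Subset U$ be open in $\DE$ with $U'\cap E$ convex, and let $W\subset T\times V$ be a Stein open subset. Let $f\in\mathcal L^k(U\times W)$ be closed, $k\ge1$. By Lemma \ref{weight}, $|f|^2e^{-\varphi}$ is integrable on $U'\times W$ for some $\varphi=A\exp(\psi(t,s)+\log\jz)$ with $A>0$ and $\psi$ plurisubharmonic. This $\varphi$ is plurisubharmonic, so $f\in\db\mathcal L^{k-1}(U'\times W)$ by \eqref{hor}. All the assertions follow, because each point of $\DE$ has arbitrarily small neighborhoods with convex finite part, and $U'=U=\DE$ is also allowed.
\end{proof}

\subsection{Subharmonic weights near a point at infinity}

After a unitary change of $z$, a given point of $X_\infty$ is $((1,0,\dots,0)\infty,t_0)$. We use a logarithmic form of the chart of \cite{HU2}:
\[
x=(\log z_1,\ z_2/z_1,\dots,z_n/z_1,\ t-t_0)\in\CC^d .
\]
Write $x=(\sigma,y)\in\RR\times\RR^{2d-1}$ with $\sigma=\log|z_1|$. The chart identifies an open neighborhood of the point with
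\[
Z=(1,+\infty]\times\{|y|<1\}.
\]
On $Z$ we have $e^\sigma\le\jz\le2e^\sigma$, and the Jacobian matrices of the chart and of its inverse are bounded by powers of $\jz$. Hence $\mathcal L^k$ has the same description in the coordinates $x$, with $e^\sigma$ in place of $|z|$, and Lemma \ref{weight} holds with $e^\sigma$ in place of $\jz$. Subharmonicity refers to the Euclidean Laplacian in $x$.

\begin{lemma}\label{barrier}
There is a continuous function $P$ on $[1,\infty)\times\RR^{2d-1}$, subharmonic for $\sigma>1$, such that
\[
P\ge(e^{-\sigma}+|y|)^{-2d}\ \text{ everywhere},\qquad P=|y|^{-2d}\ \text{ for }|y|\ge e^{-\sigma}.
\]
\end{lemma}
\begin{proof}
Put $\epsilon=e^{-\sigma}$, $g=\epsilon^2-|y|^2$, $c=3d+5$ and $Q=\exp(ce^\sigma)\max(g,0)^3$. The function $Q$ is of class $C^2$. Where $g>0$, write $g=\tau\epsilon^2$. Differentiating and dropping non-negative terms, we find
\begin{align*}
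\frac{\Delta Q}{g\exp(ce^\sigma)}
&\ge c^2\epsilon^{-2}g^2-12c\epsilon g+24|y|^2-6(2d-1)g\\
&=\epsilon^2\bigl(c^2\tau^2+24-(12c\epsilon+12d+18)\tau\bigr).
\end{align*}
This is non-negative since $c^2\tau^2+24\ge9c\tau$, $12\epsilon<5$ and $12d+18\le4c$. Thus $Q$ is subharmonic.

The function $|y|^{-2d}$ is subharmonic for $y\ne0$. On $|y|=\epsilon/2$, the inequality $e^\sigma\ge e\sigma$ gives
\[
Q=(3/4)^3\exp(ce^\sigma-6\sigma)>(2e^\sigma)^{2d}=|y|^{-2d}.
\]
Define $P=Q$ for $|y|\le\epsilon/2$ and $P=\max(Q,|y|^{-2d})$ for $|y|\ge\epsilon/2$. Then $P=Q$ near $|y|=\epsilon/2$, so $P$ is continuous and subharmonic. The two stated properties hold because $Q$ is non-increasing in $|y|$ and vanishes for $|y|\ge\epsilon$.
\end{proof}

\begin{proposition}\label{majorant}
Let $\Omega\subset Z$ be open and let $a\ge1$ be continuous on $\Omega$. There is a continuous subharmonic function $u$ on $\Omega\cap X$ such that $e^u\ge ae^\sigma$ and $u-\sigma$ is bounded on $K\cap X$ for every compact $K\subset\Omega$.
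\end{proposition}
\begin{proof}
Let $F$ be the complement of $\Omega$ in the compact space $[1,+\infty]\times\{|y|\le1\}$. Write $F=F_0\sqcup(\{+\infty\}\times F_\infty)$, where $F_0$ is the finite part. Both parts are non-empty. On $\Omega\cap X$ put
\[
v(x)=\max_{x'\in F_0}|x-x'|^{-2d}+\max_{y'\in F_\infty}P(\sigma,y-y').
\]
Each term is continuous and is a supremum of subharmonic functions, so $v$ is subharmonic.

A compact subset $K\subset\Omega$ has distance $\delta>0$ from $F$ in the metric $|e^{-\sigma}-e^{-\sigma'}|+|y-y'|$. For $x\in K\cap X$ this gives
\[
|x-x'|\ge\delta/2\quad(x'\in F_0),\qquad e^{-\sigma}+|y-y'|\ge\delta\quad(y'\in F_\infty).
\]
If $|y-y'|\ge e^{-\sigma}$, then $P(\sigma,y-y')\le(\delta/2)^{-2d}$. Otherwise $e^{-\sigma}\ge\delta/2$, and $(\sigma,y-y')$ stays in a fixed compact subset of the domain of $P$. Thus $v$ is bounded on $K\cap X$.

If a sequence in $\Omega\cap X$ converges to a point of $F$, then $v$ tends to $+\infty$ along it. This is due to the first term when the limit is in $F_0$, and to the lower bound for $P$ otherwise. Hence $\{v\le c\}$ is relatively compact in $\Omega$ for each $c$, and $a$ is bounded on it. We can therefore find a convex increasing function $\chi$ with $\chi(v)\ge\log a$. Take $u=\sigma+\chi(v)$.
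\end{proof}

\subsection{A Malgrange type theorem for the sheaf $\Oe$}

We first solve $\db$ in top degree by a single linear operator for a whole scale of weights.

\begin{lemma}\label{inverse}
Let $u\ge0$ be continuous and subharmonic on an open subset $D\subset Z\cap X$, and put $\|f\|_A^2=\int_D|f|^2\exp(-Ae^u)$. There is a linear operator $S$, defined on the $(0,d)$-forms $f$ with $\|f\|_A<\infty$ for some $A>0$, such that
\[
\db Sf=f,\qquad \|Sf\|_{A'}\le2\|f\|_A\quad\text{for all $A>0$, where }A'=\exp(eA+2).
\]
\end{lemma}
\begin{proof}
Let $\varphi$ be continuous and subharmonic on $D$, and put $\Phi=\varphi+2|y|^2$, so that $\Delta\Phi\ge4$. Write $\partial_i=\partial/\partial x_i$. If $\Phi$ is smooth and $\gamma\in C_c^\infty(D)$, integration by parts gives
\[
\int|\partial_i\gamma|^2e^{\Phi}=\int|\db_i(e^\Phi\gamma)|^2e^{-\Phi}+\int(\partial_i\db_i\Phi)|\gamma|^2e^{\Phi}.
\]
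Hence $\int|\gamma|^2e^\Phi\le\sum_i\int|\partial_i\gamma|^2e^\Phi$. This inequality extends to continuous $\Phi$ by mollification near the support of $\gamma$. In top degree, $\db g=f$ is the equation $\sum_i\db_ig_i=f$. The Hahn--Banach theorem and $|y|<1$ therefore yield a solution with
\begin{equation}\label{top}
\int_D|g|^2e^{-\varphi}\le e^2\int_D|f|^2e^{-\varphi}.
\end{equation}

For $j=0,1,\dots$, let $S_j$ be the minimal solution operator for $\varphi_j=e^j(u-j)$, and let $f_j$ be the product of $f$ with the characteristic function of $\{j\le u<j+1\}$. Since $\varphi_j\ge0$ on this set, \eqref{top} gives
\[
\int_D|S_jf_j|^2e^{-\varphi_j}\le e^2\exp(Ae^{j+1})\|f\|_A^2 .
\]
Put $c=eA+2$. On all of $D$ we have $\varphi_j+ce^j=e^j(u-j+c)\le e^{u+c}=A'e^u$. Therefore
\[
\|S_jf_j\|_{A'}^2\le e^2\exp(-2e^j)\|f\|_A^2 .
\]
As $e\sum_j\exp(-e^j)<2$, the operator $Sf=\sum_jS_jf_j$ has the required properties.
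\end{proof}

\begin{proposition}\label{local}
For every open subset $\Omega\subset Z$, we have $\HH^k(\Omega\times V,\Oe)=0$ for $k\ge d$.
\end{proposition}
\begin{proof}
For $0\le r\le l$, let $\mathcal Z_r$ be the space of closed $(0,k)$-forms which have degree at most $r$ in $\mathrm d\bar s$, and whose derivatives of order $\le r$ in $(\sigma,y)$ lie in $\Le(\Omega\times V)$.

Every cohomology class has a representative in $\mathcal Z_l$. Indeed, represent it by a \v Cech cocycle $c$ on a locally finite covering, and take a subordinate partition of unity by smooth functions $\theta_i$ of $(e^{-\sigma},y,s)$. Up to sign, the corresponding Dolbeault form is
\[
\sum c_{i_0\dots i_k}\,\theta_{i_0}\,\db\theta_{i_1}\wedge\dots\wedge\db\theta_{i_k}.
\]
All its derivatives lie in $\Le$ by Cauchy's inequalities.

Next we show that $f\in\mathcal Z_r$, $r\ge1$, is cohomologous to an element of $\mathcal Z_{r-1}$. Let $f'$ be its part of degree exactly $r$ in $\mathrm d\bar s$. Then $\db_sf'=0$. By Lemma \ref{weight} there are $a$ and $\psi$ with
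\[
I=\sum_{|\alpha|\le r}\int|\partial_{\sigma,y}^\alpha f'|^2\exp(-ae^{\psi}e^\sigma)<\infty .
\]
Take a locally finite partition of unity $\{\chi_i\}$ on $\Omega$ by compactly supported smooth functions of $(e^{-\sigma},y)$. Take also $\rho\in C_c^\infty((-1,1))$ with $\sum_{\nu\in\mathbb Z}\rho(\sigma-\nu)=1$. Put
\[
f_{i\nu}=\chi_i\,\rho(\sigma-\nu)f',\qquad \lambda_{i\nu}=a_ie^{\nu+1},\qquad a_i=\max_{\operatorname{supp}\chi_i}a .
\]
On the support of $\chi_i\rho(\sigma-\nu)$ we have
\begin{equation}\label{lambda}
ae^\sigma\le\lambda_{i\nu}\le e^2a_ie^\sigma .
\end{equation}
For almost every fixed $x$, let $g_{i\nu}(x,\cdot)$ be the minimal solution of $\db_sg_{i\nu}=f_{i\nu}$ on $V$ given by \eqref{hor} for the weight $\lambda_{i\nu}e^\psi$. The solution operator is bounded, linear and independent of $x$. So it commutes with $\partial^\alpha_{\sigma,y}$ and does not enlarge supports in $x$.

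Put $g=\sum g_{i\nu}$, and let $K\subset\Omega$ and $V'\subset V$ be compact. Only finitely many $i$ occur over $K$, and at most two $\nu$ occur at each point. By \eqref{hor} and \eqref{lambda} there are thus $H,C>0$ with
\[
\sum_{|\alpha|\le r}\int_{K\times V'}|\partial^\alpha_{\sigma,y}g|^2\exp(-He^\sigma)\le CI .
\]
Since $\db g=f'+\db_xg$, we get $g\in\mathcal L^{k-1}(\Omega\times V)$ and $f-\db g\in\mathcal Z_{r-1}$.

It remains to treat $f\in\mathcal Z_0$. If $k>d$, then $f=0$. If $k=d$, then $f$ is a $(0,d)$-form in $x$ with $\db_sf=0$. Take $a,\psi$ for $f$ from Lemma \ref{weight}, then $u$ from Proposition \ref{majorant}, and then $S$ from Lemma \ref{inverse} with $D=\Omega\cap X$. On an open subset $V'\Subset V$, the map $s\mapsto f(\cdot,s)$ is holomorphic and square integrable for the norm $\|\cdot\|_A$, where $A=\sup_{V'}e^\psi$. Hence $g(\cdot,s)=Sf(\cdot,s)$ is holomorphic and square integrable on $V'$ for $\|\cdot\|_{A'}$. The form $g$ does not depend on $V'$. Since $e^u=O(e^\sigma)$ on compact subsets of $\Omega$, we conclude that $g\in\mathcal L^{d-1}(\Omega\times V)$ and $\db g=f$.
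\end{proof}

\begin{theorem}[A Malgrange type theorem]\label{malgrange}
For every open subset $\Omega\subset\hat X$ and every Stein open subset $V\subset\CC^l$,
\[
\HH^k(\Omega\times V,\,\Oe)=0\qquad(k\ge d).
\]
The flabby dimension of the sheaf $\Oe$ on $\hat X$ is exactly $d$.
\end{theorem}
\begin{proof}
Put $\mathcal F=\pi_{V*}\Oe$. By Lemma \ref{dolb}, the group in question is $\HH^k(\Omega,\mathcal F)$. Take an exact sequence
\[
0\to\mathcal F\to\mathcal I^0\to\dots\to\mathcal I^{d-1}\to\mathcal K\to0
\]
with flabby $\mathcal I^j$. Then $\HH^d(\Omega,\mathcal F)$ is the cokernel of $\mathcal I^{d-1}(\Omega)\to\mathcal K(\Omega)$.

By Proposition \ref{local}, each point of $\hat X$ has a neighborhood on all of whose open subsets this cokernel vanishes. For a point of $X$, use the fact that a small ball is biholomorphic to an open subset of $Z\cap X$, where $\Oe=\OO$. Thus $\mathcal K$ is locally flabby, and therefore flabby. It follows that $\mathcal F$ has flabby dimension at most $d$, and that $\HH^k(\Omega,\mathcal F)=0$ for $k>d$. It also follows that $\HH^d(\hat X,\mathcal F)\to\HH^d(\Omega,\mathcal F)$ is onto, and the first group is zero by Lemma \ref{dolb}. Finally, the flabby dimension of $\Oe$ is at least $d$ because $\sH^d_{\{0\}}(\OO_X)\ne0$.
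\end{proof}

Apply the theorem with $\DE$ in place of $\hat X$ and $T$ in place of $\CC^l$. The long exact sequence of a pair gives the following.

\begin{corollary}\label{upper}
Let $F\subset\DE$ be closed, $\Omega\subset\DE$ open, and $V\subset T$ a Stein open subset. Then $\HH^k_{(F\cap\Omega)\times V}(\Omega\times V,\Oe)=0$ for $k>n$.
\end{corollary}

\section{An edge of the wedge theorem along a closed cone}

We now turn to low degrees. The theorems are in Subsection 3.2. We begin with a result on ordinary local cohomology.

\subsection{Moderate sequences of coboundaries}

Let $G$ be a closed subset of $X$ and $v\in X$. For an open subset $B\subset X$, put
\[
C^k(B)=\mathcal L^k(B)\oplus\mathcal L^{k-1}(B\setminus G),\qquad \vartheta(f,g)=(\db f,\ f|_{B\setminus G}-\db g).
\]
This complex computes $\HH^k_{G\cap B}(B,\OO)$. Choose compact exhaustions $\{K_i\}$ of $B$ and $\{K_i'\}$ of $B\setminus G$ with $K_i'\subset K_i$, each set lying in the interior of the next one. The increasing seminorms
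\[
\|(f,g)\|_i^2=\int_{K_i}(|f|^2+|\db f|^2)+\int_{K_i'}(|g|^2+|\db g|^2)
\]
make $C^k(B)$ a Fr\'echet space, and $\|\vartheta a\|_i\le2\|a\|_i$. Cohomology groups are given the quotient topology.

\begin{definition}
We say that $\sH^k_G(\OO)$ is \emph{separated at $v$} if, for each open neighborhood $B$ of $v$, every class in the closure of $0$ in $\HH^k_{G\cap B}(B,\OO)$ has zero germ at $v$.
\end{definition}

This holds if $\sH^k_G(\OO)_v=0$. It also holds if $\HH^k_{G\cap B}(B,\OO)$ is Hausdorff for arbitrarily small $B$.

\begin{lemma}\label{baire}
Let $B$ be an open neighborhood of $v$, and let $Y\subset C^k(B)$ be a closed subspace of cocycles whose classes have zero germ at $v$. Then $v$ has an open neighborhood $B'\subset B$ with the following property. For each $i$ there are $j$ and $c>0$ such that every $a\in Y$ admits $b\in C^{k-1}(B')$ with
\[
\vartheta b=a|_{B'},\qquad \|b\|_i\le c\,(1+\|a\|_j).
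\]
\end{lemma}
\begin{proof}
Let $\{B_\mu\}$ be a countable basis of neighborhoods of $v$ in $B$. The space $Y$ is the union of the projections of the Fr\'echet spaces
\[
\{(a,b)\in Y\times C^{k-1}(B_\mu);\ \vartheta b=a|_{B_\mu}\}.
\]
By the theorems of Baire and Banach, one of these projections is surjective and open. Take $B'=B_\mu$ for this $\mu$. The image of $\{\|b\|_i<1\}$ contains a set $\{\|a\|_j\le1/c\}$, and the estimate follows by scaling.
\end{proof}

A sequence $(a_\nu)_{\nu\ge0}$ in $C^k(B)$ is called \emph{$i$-moderate} if $\|a_\nu\|_i\le\exp(H2^\nu)$ for some $H$ and all $\nu$. It is called \emph{moderate} if it is $i$-moderate for every $i$, where $H$ may depend on $i$. Operations on sequences are performed term by term.

\begin{proposition}\label{lift}
Assume that $\sH^{k-1}_G(\OO)_v=0$ and that $\sH^k_G(\OO)$ is separated at $v$. Let $a$ be a moderate sequence of coboundaries in $C^k(B)$, where $v\in B$. Then, on some smaller neighborhood $B''$ of $v$, we have $a=\vartheta b$ with a moderate sequence $b$.
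\end{proposition}
\begin{proof}
Apply Lemma \ref{baire} to the closure of $\vartheta C^{k-1}(B)$ to obtain $B'$. Apply it again to the space of all cocycles in $C^{k-1}(B')$ to obtain $B''$. Choose an increasing sequence $j(i)$ such that
\begin{enumerate}
\item a $j(i)$-moderate sequence on $B'$ restricts to an $i$-moderate sequence on $B''$;
\item a $j(i)$-moderate sequence of cocycles in $C^{k-1}(B')$ is, on $B''$, the coboundary of an $(i+1)$-moderate sequence.
\end{enumerate}
By the choice of $B'$, for each $i$ there is a $j(i)$-moderate sequence $b^i$ on $B'$ with $\vartheta b^i=a$. By 2., we have $b^{i+1}-b^i=\vartheta c^i$ on $B''$ with an $(i+1)$-moderate sequence $c^i$.

From now on we work on $B''$. Multiply the two components of $c^i$ by smooth functions which equal $1$ near $K_i$ and $K_i'$ and are supported in $K_{i+1}$ and $K_{i+1}'$, respectively. The resulting sequence $\tilde c^i$ is moderate, since all its seminorms are bounded by a constant multiple of $\|c^i_\nu\|_{i+1}$. Put
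\[
\tilde b^i=b^i-\sum_{h<i}\vartheta\tilde c^h .
\]
Then $\tilde b^i$ is $i$-moderate and $\vartheta\tilde b^i=a$. The two components of $\tilde b^{i+1}-\tilde b^i=\vartheta(c^i-\tilde c^i)$ vanish near $K_i$ and $K'_i$, respectively. Hence $\tilde b^i$ is locally stationary as $i\to\infty$, and its limit $b$ satisfies $\|b_\nu\|_i=\|\tilde b^i_\nu\|_i$ for all $i,\nu$. Thus $b$ is moderate and $\vartheta b=a$.
\end{proof}

\subsection{Vanishing of local cohomology at infinity}

Put $X^\times=(E\setminus\{0\})\times T$, and define $\varpi:X^\times\to X_\infty$ by $\varpi(z,t)=((z/|z|)\infty,t)$. A \emph{closed cone} is a closed subset $G\subset X$ which is invariant under the dilations $(z,t)\mapsto(\lambda z,t)$, $\lambda>0$. It need not be convex. We write $\overline G$ for its closure in $\hat X$, and $\partial G=\overline G\cap X_\infty=\varpi(G\cap X^\times)$.

\begin{theorem}\label{transfer}
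Let $G$ be a closed cone, $v\in G\cap X^\times$ and $p=\varpi(v)$. Assume that $\sH^k_G(\OO)_v=0$ for $k<q$. Then
\[
\sH^k_{\overline G}(\Oe)_p=0,\qquad \sH^k_{\partial G}(\Oe)_p=0\qquad(k<q).
\]
If, in addition, $\sH^q_G(\OO)$ is separated at $v$, then also $\sH^q_{\partial G}(\Oe)_p=0$.
\end{theorem}
\begin{proof}
Dilations are biholomorphic and preserve $G$. So the hypotheses hold at every point of the ray $\varpi^{-1}(p)$.

Let $\Sigma$ be the circle $\RR_+/2^{\mathbb Z}$, and write $[r]$ for the class of $r>0$. For $J\subset\Sigma$, $U\subset X_\infty$ and $R>0$, put
\[
W(J,U,R)=\{(z,t)\in\varpi^{-1}(U);\ |z|>R,\ [\,|z|\,]\in J\}.
\]
Let $J$ and $U$ be open. We say that $(f,g)\in C^k(W(J,U,R))$ is of exponential type if, for all $R'>R$ and all compact $J'\subset J$, $U'\subset U$, $U''\subset U\setminus\partial G$, there is $H$ with
\[
\int_{W(J',U',R')}(|f|^2+|\db f|^2)e^{-H|z|}+\int_{W(J',U'',R')}(|g|^2+|\db g|^2)e^{-H|z|}<\infty .
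\]
Let $\mathcal C^k$ be the sheaf on $\Sigma$ associated with the presheaf
\[
J\longmapsto\varinjlim_{U\ni p,\ R\to\infty}C^k(W(J,U,R)),
\]
and define $\mathcal C^k_{\exp}\subset\mathcal C^k$ in the same way from the elements of exponential type.

Both presheaves are modules over the smooth functions on $\Sigma$, so the sheaves are fine. Moreover, their global sections are the values of the presheaves on $\Sigma$. Indeed, $\Sigma$ is compact, so finitely many local representatives with common $U$ and $R$ suffice, and these are glued by a partition of unity. For $J=\Sigma$, the elements of exponential type form $\mathcal L^k(O)\oplus\mathcal L^{k-1}(O\setminus\overline G)$, where $O=W(\Sigma,U,R)\cup U$. These sets $O$ form a basis of neighborhoods of $p$. Hence
\[
\HH^k\Gamma(\Sigma,\mathcal C^\bullet_{\exp})=\sH^k_{\overline G}(\Oe)_p,\qquad
\HH^k\Gamma(\Sigma,\mathcal C^\bullet)=\varinjlim_O\HH^k_{G\cap O}(O\cap X,\OO).
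\]
The long exact sequence for $\partial G\subset\overline G$ therefore reads
\begin{equation}\label{les}
\HH^{k-1}\Gamma(\Sigma,\mathcal C^\bullet)\to\sH^k_{\partial G}(\Oe)_p\to
\HH^k\Gamma(\Sigma,\mathcal C^\bullet_{\exp})\to\HH^k\Gamma(\Sigma,\mathcal C^\bullet).
\end{equation}

We compute the stalks at $[r]\in\Sigma$. Let $I$ be a short open interval around $r$ with image $J$ in $\Sigma$, and put $B=\{(z,t)\in\varpi^{-1}(U);\ |z|\in I\}$. These sets form a basis of neighborhoods of the point $v_r\in\varpi^{-1}(p)$ with $|z|=r$. For suitable arbitrarily large $R$, the set $W(J,U,R)$ is the disjoint union of the dilates $2^\nu B$, $\nu\ge\nu_0$. Pull-back by the dilation $B\to2^\nu B$ commutes with $\vartheta$, and it changes $L^2$ norms by factors between $2^{-c\nu}$ and $2^{c\nu}$ for a constant $c$. Also, $|z|$ is comparable to $2^\nu$ on $2^\nu B$. Consequently
\begin{align*}
\mathcal C^k_{[r]}&=\varinjlim_{B\ni v_r}\{\text{all sequences in }C^k(B)\}/\!\sim,\\
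(\mathcal C^k_{\exp})_{[r]}&=\varinjlim_{B\ni v_r}\{\text{moderate sequences in }C^k(B)\}/\!\sim,
\end{align*}
where $\sim$ identifies sequences which differ in finitely many terms.

A cocycle in either stalk is represented by a sequence of cocycles on some $B$. If $k<q$, Lemma \ref{baire} shows that all its terms are coboundaries on one and the same smaller neighborhood. So $\sH^k(\mathcal C^\bullet)=0$, and Proposition \ref{lift} gives $\sH^k(\mathcal C^\bullet_{\exp})=0$ as well. If $\sH^q_G(\OO)$ is separated at $v$, the same proposition shows that $\sH^q(\mathcal C^\bullet_{\exp})\to\sH^q(\mathcal C^\bullet)$ is injective.

Both complexes consist of fine sheaves. Thus, for each of them, $\HH^k\Gamma(\Sigma,\cdot)=0$ for $k<q$ and $\HH^q\Gamma(\Sigma,\cdot)=\Gamma(\Sigma,\sH^q(\cdot))$. In particular, under the additional hypothesis the last arrow of \eqref{les} is injective for $k=q$. All the assertions now follow from \eqref{les}.
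\end{proof}

The theorem also applies to closed subsets which are not conic. For a closed subset $F\subset\hat X$, let $C(F)$ be the closure of $\varpi^{-1}(F\cap X_\infty)$ in $X$. It is a closed cone with $\partial C(F)=F\cap X_\infty$.

\begin{theorem}\label{general}
Let $F\subset\hat X$ be closed and $q\ge1$. Assume that
\begin{enumerate}
\item $\sH^k_{F\cap X}(\OO)=0$ on $X$ for $k<q$;
\item at each point of $X^\times$, the sheaf $\sH^k_{C(F)}(\OO)$ vanishes for $k<q-1$ and is separated for $k=q-1$.
\end{enumerate}
Then $\sH^k_F(\Oe)=0$ for $k<q$.
\end{theorem}
\begin{proof}
Let $j:X\to\hat X$ be the inclusion. In the distinguished triangle
\[
\mathbf R\Gamma_{F\cap X_\infty}(\Oe)\to\mathbf R\Gamma_F(\Oe)\to\mathbf Rj_*\mathbf R\Gamma_{F\cap X}(\OO)\overset{+1}{\to},
\]
the first term has no cohomology in degrees $<q$ by Theorem \ref{transfer}, used with $q-1$ in place of $q$. The third term has none by condition 1.
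\end{proof}

For convex sets the hypothesis of Theorem \ref{transfer} is supplied by a theorem of M.~Kashiwara (\cite{KKK}, Chapter II, and \cite{KS}, Section 2.9). Let $G\subset\CC^d$ be closed and convex, and let $v\in G$. Let $h(v)$ be the largest dimension of a complex affine subspace $L\ni v$ such that $G\cap L$ is a neighborhood of $v$ in $L$. The theorem states that $\sH^k_G(\OO)_v=0$ for $k<d-h(v)$. From now on $M=\RR^n\subset E$.

\begin{corollary}\label{convex}
If a closed cone $G$ is convex and $v\in G\cap X^\times$, then $\sH^k_{\overline G}(\Oe)_{\varpi(v)}=0$ for $k<d-h(v)$. In particular, if $\Gamma\subset M$ is a non-empty closed convex cone containing no line, then
\[
\sH^k_{\overline{M+\sqrt{-1}\,\Gamma}\times T}(\Oe)\big|_{\overline M\times T}=0\qquad(k\ne n).
\]
\end{corollary}
\begin{proof}
The first claim follows from Kashiwara's theorem and Theorem \ref{transfer}. For $G=(M+\sqrt{-1}\,\Gamma)\times T$ we have $h(v)=m$ on $M\times T$, because $\Gamma\cap(-\Gamma)=\{0\}$. This gives the second claim for $k<n$. For $k>n$ use Corollary \ref{upper}.
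\end{proof}

\begin{eg}
Let $m=0$ and $G=\{z_2=\dots=z_n=0\}$. Then $\sH^k_G(\OO)$ is non-zero only for $k=n-1$. For a polydisc $B$ centered on $G$, the space $\HH^{n-1}_{G\cap B}(B,\OO)$ is Hausdorff. Indeed, a class is determined by its Laurent coefficients with negative exponents in all of $z_2,\dots,z_n$, and these depend continuously on the class. By Theorem \ref{transfer} and Corollary \ref{upper}, we get $\sH^k_{\partial G}(\Oe)=0$ for $k\ne n$. So the circle at infinity of a complex line is purely $n$-codimensional, although the line is not.
\end{eg}

\begin{remark}
Condition 1 of Theorem \ref{general} is always necessary. If $F$ is the closure of a closed cone, it implies condition 2, so the criterion is exact for such $F$. For other closed subsets we do not know whether condition 2 is necessary.
\end{remark}

\section{Flabbiness of the sheaf of Laplace hyperfunctions}

Recall that a closed subset $F$ is purely $n$-codimensional relative to a sheaf $\mathcal F$ if $\sH^k_F(\mathcal F)=0$ for $k\ne n$. In this section $V$ is a Stein open subset of $T$, and $\pi_V:\DE\times V\to\DE$ is the projection. For a closed subset $F\subset\DE$, the cone $C(F)\subset E$ is defined as above with $m=0$.

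\begin{theorem}\label{main}
Let $F\subset\DE$ be closed. Assume that $F\cap E\subset E$ and $C(F)\setminus\{0\}\subset E\setminus\{0\}$ are purely $n$-codimensional relative to $\OO_E$. Then, for every closed subset $K\subset F$, every open subset $\Omega\subset\DE$ and every Stein open subset $V\subset T$,
\begin{equation}\label{pure}
\HH^k_{(K\cap\Omega)\times V}(\Omega\times V,\,\Oe)=0\qquad(k\ne n).
\end{equation}
In particular, $K\times T$ is purely $n$-codimensional relative to $\Oe$. Moreover, the sheaf $\pi_{V*}\sH^n_{K\times V}(\Oe)$ is flabby.
\end{theorem}
\begin{proof}
We first add the parameters to the hypothesis. Let $A$ be closed in an open subset $B\subset E$ with $\sH^k_A(\OO_E)=0$ for $k<n$. The relative \v Cech complex of a countable Stein covering of $(B,B\setminus A)$ consists of nuclear Fr\'echet spaces and is exact in degrees $<n$. For a polydisc $\Delta\subset T$, its completed tensor product with $\OO(\Delta)$ computes $\HH^k_{A\times\Delta}(B\times\Delta,\OO_X)$. This tensor product preserves short exact sequences of nuclear Fr\'echet spaces and injectivity of continuous linear maps. Hence $\sH^k_{A\times T}(\OO_X)=0$ for $k<n$.

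Theorem \ref{general} now shows that $\mathbf R\Gamma_{F\times T}(\Oe)$ has no cohomology in degrees $<n$. Applying $\mathbf R\Gamma_{(K\cap\Omega)\times V}(\Omega\times V,\cdot)$ to this complex gives \eqref{pure} for $k<n$. The case $k>n$ is Corollary \ref{upper}.

By the vanishing in degrees $<n$, the sections of $\pi_{V*}\sH^n_{K\times V}(\Oe)$ on $\Omega$ form the middle term of the exact sequence
\begin{align*}
\HH^n_{K\times V}(\DE\times V,\Oe)&\to\HH^n_{(K\cap\Omega)\times V}(\Omega\times V,\Oe)\\
&\to\HH^{n+1}_{(K\setminus\Omega)\times V}(\DE\times V,\Oe),
\end{align*}
and its global sections form the first term. The last term is zero by Corollary \ref{upper}, which proves flabbiness.
\end{proof}

\begin{corollary}\label{iff}
For a closed cone $G\subset E$, the following conditions are equivalent.
\begin{enumerate}
\item $G$ is purely $n$-codimensional relative to $\OO_E$.
\item $\overline G$ is purely $n$-codimensional relative to the sheaf $\Oe$ on $\DE$.
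\item The conclusions of Theorem \ref{main} hold for $F=\overline G$ and every $m\ge0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $\overline G\cap E=G$ and $C(\overline G)\setminus\{0\}=G\setminus\{0\}$, condition 1 implies 3. Condition 2 is a special case of 3, and it implies 1 by restriction to $E$.
\end{proof}

Put $\overline N=\overline M\times T$ and $\partial N=\partial M\times T$. The sheaf of Laplace hyperfunctions with holomorphic parameters is defined in \cite{HU2} as
\[
\mathcal{BO}^{\exp}_{\overline N}=\sH^n_{\overline N}(\Oe)\otimes\omega_{\overline N},
\]
where the orientation sheaf $\omega_{\overline N}$ is isomorphic to $\mathbb Z_{\overline N}$ (\cite{HU2}, Proposition 4.1). For $m=0$ it is the sheaf $\mathcal B^{\exp}_{\overline M}$ of Laplace hyperfunctions. By Sato's theorem (see \cite{KKK}), $M$ is purely $n$-codimensional relative to $\OO_E$. Corollary \ref{iff} with $G=M$ therefore gives the following.

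\begin{theorem}\label{flabby}
For every closed subset $K\subset\overline M$, the set $K\times T$ is purely $n$-codimensional relative to $\Oe$, and \eqref{pure} holds. For every Stein open subset $V\subset T$, the sheaves $\pi_{V*}\mathcal{BO}^{\exp}_{\overline N}$ and $\pi_{V*}\sH^n_{\partial N}(\Oe)$ are flabby. In particular, $\mathcal B^{\exp}_{\overline M}$ is flabby.
\end{theorem}

\begin{corollary}
Every hyperfunction $u$ on $M$ extends to a Laplace hyperfunction whose support is the closure of $\operatorname{supp}u$ in $\overline M$. If $K_1,K_2\subset\overline M$ are closed, every Laplace hyperfunction supported in $K_1\cup K_2$ is the sum of one supported in $K_1$ and one supported in $K_2$.
\end{corollary}
\begin{proof}
For the first claim, extend to $\overline M$ the section which equals $u$ on $M$ and $0$ outside the closure of $\operatorname{supp}u$. For the second, let $w$ be supported in $K_1\cup K_2$. Extend the section which equals $w$ outside $K_2$ and $0$ outside $K_1$ to a global section $w_1$. Then $w_1$ is supported in $K_1$, and $w-w_1$ in $K_2$.
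\end{proof}

\end{document}
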